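\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\Flat}{\mathbb{F}}
\newcommand{\Haus}{\mathcal{H}^1}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\e}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}\par\nopagebreak}

\title{Stability of branched transportation without energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that limits of optimal traffic paths in branched transport are optimal, without assuming a uniform bound on their energies. For mutually singular limit marginals this holds for every exponent $\alpha\in(0,1)$ and every dimension $d$, which removes the energy hypothesis from the stability theorem of Colombo, De Rosa and Marchese. For $\alpha\ge 1-2/d$, hence for every exponent in the plane, it holds for arbitrary marginals. The proof rests on a sharp a priori estimate for the low-multiplicity part of an optimal network, in which the energy does not appear.
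\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, $\alpha\in(0,1)$ and a ball $X=\overline{B(0,R)}\subset\R^d$. A \emph{traffic path} is a normal $1$-current $T$ with compact support. If $T$ is rectifiable with multiplicity $\theta_T\ge0$, its energy is the \emph{$\alpha$-mass}
\[
\MM(T):=\int\theta_T^\alpha\,d\Haus,
\]
and otherwise $\MM(T):=\infty$. The cost of a signed measure $b$ is
\[
W^\alpha(b):=\inf\{\MM(T): T\text{ is a traffic path with }\partial T=b\}.
\]
We call $T$ \emph{optimal} if $\MM(T)=W^\alpha(\partial T)<\infty$. For positive measures $\mu^\pm$ on $X$ with equal mass, $\OTP(\mu^-,\mu^+)$ is the set of optimal traffic paths supported in $X$ with boundary $\mu^+-\mu^-$.

The stability problem \cite[Problem 15.1]{BCM} asks whether limits of paths $T_n\in\OTP(\mu_n^-,\mu_n^+)$ are optimal when $\mu_n^\pm\wstar\mu^\pm$. Colombo, De Rosa and Marchese \cite{CDM} proved that they are, provided that $\mu^-$ and $\mu^+$ are mutually singular and
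\begin{equation}\label{e:bound}
\sup_n\MM(T_n)<\infty.
\end{equation}
For $\alpha<1-1/d$, arbitrarily small noise in the data can destroy \eqref{e:bound}. Indeed, delivering a mass $1/n$ evenly to the $k^d$ points of a grid costs at least a constant times $k^{d-1}(nk^d)^{-\alpha}$, which diverges if $k$ grows fast enough with $n$.

We show that \eqref{e:bound} is not needed. Since limits may now have infinite energy, we introduce a notion of minimality that makes sense for them. A rectifiable traffic path $T$ is \emph{relatively optimal} if
\begin{equation}\label{e:relopt}
\int\big(\theta_{T+Z}^\alpha-\theta_T^\alpha\big)\,d\Haus\ge0
\quad\text{for every traffic path $Z$ with $\partial Z=0$, $\MM(Z)<\infty$.}
\end{equation}
The integrand is bounded in modulus by $\theta_Z^\alpha$, so the integral is always finite.

\begin{theorem}[Stability without energy bounds]\label{t:main}
Let $\alpha\in(0,1)$, let $\mu_n^\pm\wstar\mu^\pm$ be positive measures on $X$, and let $T_n\in\OTP(\mu_n^-,\mu_n^+)$. Then $(T_n)$ is bounded in mass, and every subsequential weak-$*$ limit $T$ is a rectifiable, relatively optimal traffic path with $\partial T=\mu^+-\mu^-$. Moreover
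\begin{equation}\label{e:concl}
\MM(T)=W^\alpha(\mu^+-\mu^-)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\mu^-$ and $\mu^+$ are mutually singular;
\item[(b)] $\alpha\ge1-2/d$, which includes every $\alpha\in(0,1)$ if $d=2$;
\item[(c)] $\MM(T)<\infty$.
\end{itemize}
\end{theorem}

Thus in cases (a) and (b) the limit belongs to $\OTP(\mu^-,\mu^+)$ whenever this set is non-empty, however fast $\MM(T_n)$ diverges. Case (a) is \cite[Theorem 1.1]{CDM} with hypothesis \eqref{e:bound} deleted. In the plane, stability holds with no hypothesis at all. Approximating by atomic measures, we also see that any two measures of equal mass on $X$ are joined by a relatively optimal path, even if $W^\alpha(\mu^+-\mu^-)=\infty$.

The energy bound is replaced by the following estimate, whose exponent $1/d$ is sharp (Remark \ref{r:sharp}).

\begin{theorem}[A priori estimate]\label{t:apriori}
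There is $C=C(d,\alpha)$ such that, for every optimal traffic path $T$, every ball $B(x,r)$ and every $\e>0$,
\begin{equation}\label{e:apriori}
\int_{B(x,r)}\min\{\theta_T,\e\}\,d\Haus\le C\,r\,\e^{1/d}\,\big(\e+|\partial T|(B(x,2r))\big)^{1-1/d}.
\end{equation}
\end{theorem}

\begin{remark}[The remaining case]
We do not know whether \eqref{e:concl} always holds. It could fail only if $d\ge3$, $\alpha<1-2/d$, the measures $\mu^\pm$ have a common part, and the limit is a relatively optimal path of infinite energy.
\end{remark}

\begin{remark}[$H$-masses]
The theorem of \cite{CDM} extends to a large class of costs $H(\theta)$ in place of $\theta^\alpha$. Theorem \ref{t:main} does not. In Remark \ref{r:H} we construct, for $d\ge4$, a concave cost in that class for which stability fails without an energy bound.
\end{remark}

\subsection{Background}
The discrete problem goes back to Gilbert \cite{Gil}. The formulation with currents is due to Xia \cite{Xia}, and a Lagrangian one to Maddalena, Solimini and Morel \cite{MSM}; see the monograph \cite{BCM}. For $\alpha>1-1/d$ the cost $W^\alpha$ metrizes weak-$*$ convergence, so \eqref{e:bound} is automatic and stability is classical \cite[Proposition 6.12]{BCM}. The range $\alpha>1-1/(d-1)$ was reached in \cite{CDM1} for a restricted class of marginals, and the full range in \cite{CDM}. Caldini, Marchese and Steinbr\"uchel \cite[Theorem A.1]{CMS} then removed the mutual singularity, keeping \eqref{e:bound}. Their statement follows from case (c), by lower semicontinuity. The Lagrangian version of \cite{CDM} is in \cite{CDMPP}, and the mailing problem for $\alpha>1-1/d$ is treated in \cite{CDM2}. To our knowledge, all earlier stability theorems for $\alpha\le1-1/d$ assume a uniform energy bound.

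\subsection{Strategy of the proof}

\subsubsection{Few arcs}
An optimal network contains no loops. In a forest with bounded boundary mass, the set where the multiplicity exceeds $\e$ is covered by $O(1/\e)$ arcs with nearly constant multiplicity. By strict concavity, two long arcs of this kind cannot have nearly the same endpoints. Hence their total length is sublinear in their number. Applied to the restrictions of $T$ to concentric balls, this gives a superlinear differential inequality of Keller--Osserman type, and Theorem \ref{t:apriori} follows.

\subsubsection{Relative optimality}
The arcs with large multiplicity form an almost optimal current with boundedly many boundary points. For such currents stability is elementary, and their limits approximate $T$ in mass.

\subsubsection{Finiteness of the energy}
In case (a), Theorem \ref{t:apriori} shows that most trajectories leave a small cube around their starting point through boundedly many points. This allows a cheap connection of $T_n$ to a competitor for $T$. In case (b) we subtract from $T$ a random rounding of the cycle $T-S$, where $S$ is optimal, and average over the step of the rounding.

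\subsubsection{Comparison with previous strategies}
Cutting trajectories near their endpoints, joining slices by cones, and separating high from low multiplicities are ideas of \cite{CDM1,CDM}. In \cite{CDM} the mass, the slices and the final error term are all controlled by the energy. Here the first two are controlled by \eqref{e:apriori}, and our competitors create no error proportional to the energy. The use of concavity to exclude loops is classical, see \cite[Propositions 7.4 and 7.8]{BCM}; Lemma \ref{l:second} is a quantitative form of it. Random rounding is borrowed from combinatorial optimization \cite{RT}.

\section{Notation and preliminaries}

\subsection{Sets and measures}
The letter $C$ denotes constants depending only on $d$ and $\alpha$. We write $B(x,r)$ for open balls, $|b|$ for the total variation of a measure $b$, and $\Mass(b)$ for its mass. For $\e>0$ we set
\[
N_\e(b):=\min\big\{\#V+\e^{-1}|b|(\R^d\setminus V): V\subset\R^d\text{ finite}\big\}.
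\]
The minimum is attained at $V=\{x:|b|(\{x\})\ge\e\}$. The function $N_\e$ is subadditive, $N_\e(b)\le\Mass(b)/\e$, and $N_{t\e}\le N_\e/t$ for $t\le1$. If $b=\sum_y b_y\delta_y$, then $N_\e(b)=\sum_y\min\{1,|b_y|/\e\}$.

An \emph{arc} $\gamma$ is an oriented simple curve of finite positive length, identified with its image. Its first and last points are $\gamma^-$ and $\gamma^+$. The associated current $I_\gamma$ has boundary $\delta_{\gamma^+}-\delta_{\gamma^-}$.

\subsection{Rectifiable currents and slicing}
We refer to \cite{Fed,Sim} for currents. All our currents are real and compactly supported; $\Mass$ is the mass and $\Flat$ the flat norm. A \emph{cycle} is a traffic path with zero boundary. We write $\partial_\pm T$ for the positive and negative parts of $\partial T$.

We regard a rectifiable $1$-current as a vector measure $T=\xi_T\Haus$, where $\xi_T$ vanishes outside a $1$-rectifiable set and is tangent to it. Then $\theta_T=|\xi_T|$ and $\xi_{S+T}=\xi_S+\xi_T$, so $\theta_{S+T}^\alpha\le\theta_S^\alpha+\theta_T^\alpha$. In particular $\MM$ and $W^\alpha$ are subadditive. We write $T'\le T$, and call $T'$ a \emph{subcurrent}, if $\Mass(T)=\Mass(T')+\Mass(T-T')$. Equivalently, $T'=gT$ with $0\le g\le1$.

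If $T$ is a rectifiable traffic path and $x\in\R^d$, then for a.e.\ $s>0$
\begin{equation}\label{e:slice}
\partial\big(T\res B(x,s)\big)=(\partial T)\res B(x,s)+\sum_{y\in\partial B(x,s)}\pm\theta_T(y)\delta_y
\end{equation}
for suitable signs. For every Borel function $f\ge0$ with $f(0)=0$, the coarea formula gives
\begin{equation}\label{e:coarea}
\int_{s_1}^{s_2}\sum_{y\in\partial B(x,s)}f(\theta_T(y))\,ds\le\int_{B(x,s_2)\setminus B(x,s_1)}f(\theta_T)\,d\Haus.
\end{equation}

\begin{theorem}[Compactness and semicontinuity]\label{t:lsc}
\leavevmode
\begin{itemize}
\item[(i)] \cite[4.2.17]{Fed} A sequence of traffic paths supported in $X$ with bounded $\Mass(T_n)+\Mass(\partial T_n)$ has a subsequence converging in flat norm and weakly-$*$.
\item[(ii)] \cite[Propositions 2.5 and 2.7]{CDMS} Let $q\in(0,1)$. If rectifiable currents $T_n$ converge in flat norm to a traffic path $T$, then $\Mass^q(T)\le\liminf_n\Mass^q(T_n)$. In particular, $T$ is rectifiable if the right-hand side is finite.
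\end{itemize}
\end{theorem}

Projection onto $X$ does not increase the $\alpha$-mass, and $\OTP(\mu^-,\mu^+)$ is non-empty whenever $W^\alpha(\mu^+-\mu^-)<\infty$; see \cite{Xia,CDM1}.

\subsection{Good decompositions}
A traffic path is \emph{acyclic} if none of its non-zero subcurrents is a cycle. Optimal paths are acyclic, since removing such a cycle would lower the energy.

\begin{theorem}[{\cite{Smi,PS}, \cite[Proposition 3.6]{CDM1}}]\label{t:smirnov}
Let $T$ be a traffic path.
\begin{itemize}
\item[(i)] There is a cycle $T_c\le T$ such that $T-T_c$ is acyclic.
\item[(ii)] If $T$ is acyclic, there is a finite measure $P$ on arcs, called a \emph{good decomposition}, such that
\[
T=\int I_\gamma\,dP,\qquad |T|=\int\Haus\res\gamma\,dP,\qquad\partial_\pm T=\int\delta_{\gamma^\pm}\,dP.
\]
If $T$ is also rectifiable, then $\theta_T(y)=P(\{\gamma:y\in\gamma\})$ for $\Haus$-a.e.\ $y\in\{\theta_T>0\}$. In particular $\theta_T\le\Mass(\partial T)$.
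\end{itemize}
\end{theorem}

We change $\xi_T$ on a null set so that the last identity holds at every point of $\{\theta_T>0\}$. By the formula for $|T|$, we have $\Haus(\gamma\cap\{\theta_T=0\})=0$ for $P$-a.e.\ $\gamma$. If $\Gamma$ is a measurable family of arcs and $\gamma'\subset\gamma$ is a measurable choice of subarcs, then
\begin{equation}\label{e:sub}
T':=\int_\Gamma I_{\gamma'}\,dP\quad\text{satisfies}\quad T'\le T,\quad\theta_{T'}\le P(\Gamma).
\end{equation}
The first property holds because $\Mass(T')+\Mass(T-T')\le\int\Haus(\gamma)\,dP=\Mass(T)$, and the second because $|T'|\le P(\Gamma)\Haus$.

\section{Preliminary results}

\subsection{A second variation inequality}

\begin{lemma}\label{l:second}
Let $T$ be optimal and let $gT$ be a traffic path with $|g|\le1$. Then
\[
\alpha(1-\alpha)\int g^2\theta_T^\alpha\,d\Haus\le2\,W^\alpha(\partial(gT)).
\]
In particular, if $g$ is bounded and $gT$ is a cycle, then $gT=0$.
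\end{lemma}

\begin{proof}
If $\partial S=\partial(gT)$, both currents $T\pm(gT-S)$ have boundary $\partial T$. Hence
\[
2\MM(T)\le\int\big((1+g)^\alpha+(1-g)^\alpha\big)\theta_T^\alpha\,d\Haus+2\MM(S).
\]
By the binomial series, $(1+g)^\alpha+(1-g)^\alpha\le2-\alpha(1-\alpha)g^2$. Since $\MM(T)<\infty$, the claim follows.
\end{proof}

\subsection{Finite forests}
A \emph{forest current} is a current $F=\sum_ef(e)I_e$, where the arcs $e$ are the edges of a finite graph without cycles embedded in $\R^d$.

\begin{lemma}[Approximation by forests]\label{l:forest}
Let $T$ be optimal and $\e>0$. There are forest currents $F_j\le T$ with $\theta_{F_j}\uparrow\theta_T$ $\Haus$-a.e.\ and $N_\e(\partial F_j)\le N_\e(\partial T)$. If $\partial T$ has finite support, then $T$ is itself a forest current.
\end{lemma}

\begin{proof}
We may assume $T\ne0$. Let $P$ be a good decomposition and $V$ a finite set. For $x\ne y$ in $V$, let $\Gamma_{xy}$ be the family of arcs whose first point in $V$ is $x$ and whose last point in $V$ is $y$. For $\gamma\in\Gamma_{xy}$ let $\gamma^V$ be the subarc from $x$ to $y$, and set
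\[
T^V:=\sum_{x\ne y}\int_{\Gamma_{xy}}I_{\gamma^V}\,dP\le T.
\]

We claim that $T^V$ is a forest current. Let $\Gamma\subset\Gamma_{xy}$ have positive measure. The averages of $I_{\gamma^V}$ over $\Gamma$ and over $\Gamma_{xy}$ have the same boundary. By \eqref{e:sub} their difference is $gT$ with $g$ bounded, so it vanishes by Lemma \ref{l:second}. Since $\Gamma$ is arbitrary, $\gamma^V$ is a fixed arc $\gamma_{xy}$ for a.e.\ $\gamma\in\Gamma_{xy}$. Thus $T^V$ is a finite sum of currents $P(\Gamma_{xy})I_{\gamma_{xy}}$ with $P(\Gamma_{xy})>0$.

On the union of these arcs, $\theta_T$ is bounded below a.e.\ by a positive constant. A Jordan curve in the union would carry a non-zero cycle $gT$ with $g$ bounded, so there is none. Now add the arcs one at a time. Each new arc meets each component of the previous union in a compact connected set, possibly empty, since otherwise a Jordan curve would appear. Hence the union is a finite forest. The claim follows once the endpoints of the arcs are included among its vertices.

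Choose independent random points $x_1,x_2,\dots$ with law $|T|/\Mass(T)$. For $P$-a.e.\ $\gamma$, every subarc of $\gamma$ has positive $|T|$-measure. By Fubini's theorem there is a realization such that $\{x_i\}\cap\gamma$ is dense in $\gamma$ for $P$-a.e.\ $\gamma$. Let $V_0$ attain the minimum in $N_\e(\partial T)$, and put $V_j:=V_0\cup\{x_1,\dots,x_j\}$ and $F_j:=T^{V_j}$. The subarcs $\gamma^{V_j}$ increase and exhaust $\gamma$ up to its endpoints, so $\theta_{F_j}\uparrow\theta_T$. An endpoint of $\gamma$ that lies in $V_0$ is not moved. Therefore
\[
|\partial F_j|(\R^d\setminus V_0)\le P(\gamma^-\notin V_0)+P(\gamma^+\notin V_0)=|\partial T|(\R^d\setminus V_0),
\]
which gives $N_\e(\partial F_j)\le N_\e(\partial T)$. Finally, $T^V=T$ if $V$ contains the support of $\partial T$.
\end{proof}

\begin{lemma}[Arcs with nearly constant multiplicity]\label{l:arcs}
Let $F$ be a forest current and $\e>0$. There are at most $4N_\e(\partial F)$ arcs $\gamma_i$, with finite pairwise intersections, and numbers $a_i\ge\e/2$, such that, up to null sets,
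\[
\{\theta_F\ge\e\}\subset\bigcup_i\gamma_i,\qquad a_iI_{\gamma_i}\le F,\qquad a_i\le\theta_F\le a_i+\e/2\ \text{ on }\gamma_i.
\]
\end{lemma}

\begin{proof}
Let $N:=N_\e(\partial F)$. Give each vertex $v$ the weight $\min\{|\partial F(\{v\})|,\e\}$, so that the total weight is $N\e$. Choose a root in each component and orient the edges downwards, away from the root. Let $D_e$ be the set of vertices below the edge $e$, and let $w(e)$ be its weight. Conservation of mass gives $f(e)=\partial F(D_e)$. If a set $D$ of vertices has weight less than $\e$, then $|\partial F(D)|$ is at most that weight. Consequently $|f(e)|<\e$ if $w(e)<\e$, and
\begin{equation}\label{e:osc}
|f(e)-f(e')|\le w(e)-w(e')\quad\text{if $e'$ is below $e$ and }w(e)-w(e')<\e.
\end{equation}

Call $e$ \emph{heavy} if $w(e)\ge\e$. The heavy edges with no heavy child have disjoint sets $D_e$, so there are at most $N$ of them. Hence the heavy edges split into at most $2N$ maximal chains $e_1,\dots,e_k$ in which $e_{l+1}$ is the only heavy child of $e_l$. The sets $D_{e_1}\setminus D_{e_k}$ of different chains are disjoint, so the differences $w(e_1)-w(e_k)$ add up to at most $N\e$.

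Go down each chain, and start a new piece whenever $w$ has dropped by more than $\e/2$ from the first edge of the current piece. A chain yields at most $1+2(w(e_1)-w(e_k))/\e$ pieces, so there are at most $4N$ in total. By \eqref{e:osc}, $f$ oscillates by at most $\e/2$ on each piece. Keep the pieces that contain an edge with $|f|\ge\e$. On each of them $f$ has constant sign. Orient the piece like $F$, and let $a_i$ be the minimum of $|f|$ on it.
\end{proof}

\subsection{The a priori estimate}
Set $\sigma:=1/(2d)$.

\begin{lemma}[Sublinear length bound]\label{l:length}
If $T$ is optimal and supported in a closed ball of radius $r$, then for every $\e>0$
\[
\int\min\{1,\theta_T/\e\}\,d\Haus\le C\,r\,N_\e(\partial T)^{1-\sigma}.
\]
\end{lemma}

\begin{proof}
Let $N:=N_\e(\partial T)$ and let $F_j$ be given by Lemma \ref{l:forest}. Apply Lemma \ref{l:arcs} to $F_j$, and put
\[
\ell_i:=\Haus(\gamma_i\cap\{\theta_T\le4a_i\}).
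\]
Since $\theta_T\ge a_i$ on $\gamma_i$, we have $a_iI_{\gamma_i}=gT$ with $|g|=a_i/\theta_T\le1$ on $\gamma_i$. Lemma \ref{l:second} gives
\[
4^{\alpha-2}a_i^\alpha\ell_i\le\int_{\gamma_i}a_i^2\theta_T^{\alpha-2}\,d\Haus\le Ca_i^\alpha r,
\]
so $\ell_i\le Cr$. If $i\ne k$ and $a_i\le a_k$, the same lemma applies to $a_i(I_{\gamma_i}-I_{\gamma_k})$. The boundary of this current is filled by two segments of multiplicity $a_i$, hence
\[
\ell_i\le C\big(|\gamma_i^--\gamma_k^-|+|\gamma_i^+-\gamma_k^+|\big).
\]
Thus the points $(\gamma_i^-,\gamma_i^+)\in\R^{2d}$ with $\ell_i\ge t$ are $t/C$-separated. There are therefore at most $C(r/t)^{2d}$ of them, and
\[
\sum_i\ell_i\le\int_0^\infty\min\{4N,\,C(r/t)^{2d}\}\,dt\le CrN^{1-\sigma}.
\]
As $\theta_{F_j}\le2a_i$ on $\gamma_i$, the left-hand side bounds the length of $\{\theta_{F_j}\ge\e\}\cap\{\theta_T\le2\theta_{F_j}\}$. Letting $j\to\infty$, we get $\Haus(\{\theta_T>\e\})\le CrN_\e(\partial T)^{1-\sigma}$ for every $\e>0$. Finally,
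\[
\int\min\{1,\theta_T/\e\}\,d\Haus=\int_0^1\Haus(\{\theta_T>t\e\})\,dt\le Cr\int_0^1(N/t)^{1-\sigma}\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:apriori}]
Set
\[
m:=\e^{-1}|\partial T|(B(x,2r)),\qquad\Phi(s):=\int_{B(x,s)}\min\{1,\theta_T/\e\}\,d\Haus.
\]
The function $\Phi$ is finite and non-decreasing. For a.e.\ $s\in(r,2r)$ the current $T\res B(x,s)$ is a traffic path, and it is optimal, since a better competitor for it would give one for $T$. By \eqref{e:slice} and \eqref{e:coarea}, its boundary has $N_\e\le m+\Phi'(s)$ for a.e.\ $s$. Lemma \ref{l:length} yields
\[
\Phi(s)\le C_0r\,(m+\Phi'(s))^{1-\sigma}\quad\text{for a.e.\ }s\in(r,2r),
\]
with $C_0=C_0(d,\alpha)$. For $u:=\Phi/(C_0r)$ and $p:=1/(1-\sigma)>1$, this reads $u^p\le m+C_0ru'$. If $u(r)^p>2m$, then $u'\ge u^p/(2C_0r)$ a.e.\ in $(r,2r)$. Since $-u^{1-p}$ is non-decreasing, we then have
\[
u(r)^{1-p}\ge(p-1)\int_r^{2r}u'u^{-p}\,ds\ge\frac{p-1}{2C_0},
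\]
that is, $u(r)\le C$. In either case
\begin{equation}\label{e:linear}
\Phi(r)\le Cr(1+m).
\end{equation}
Now let $k:=\lceil(1+m)^{1/d}\rceil$. Cover $B(x,r)$ by at most $Ck^d$ balls of radius $r/(2k)$ whose doubles lie in $B(x,2r)$ and have bounded overlap. Summing \eqref{e:linear} over these balls, we obtain
\[
\Phi(r)\le C\frac rk(k^d+m)\le Cr(1+m)^{1-1/d},
\]
which is \eqref{e:apriori}.
\end{proof}

\begin{corollary}\label{c:global}
Let $T$ be optimal and supported in $X$, with $\Mass(\partial T)\le M$. There is $\Lambda=\Lambda(d,\alpha,R,M)$ such that, for every $\e>0$,
\begin{equation}\label{e:global}
\int\min\{\theta_T,\e\}\,d\Haus\le\Lambda\e^{1/d},\qquad\Haus(\{\theta_T\ge\e\})\le\Lambda\e^{1/d-1}.
\end{equation}
For every $q\in(1-1/d,1]$, the $q$-mass $\Mass^q(T)$ is bounded in terms of $q,d,\alpha,R,M$.
\end{corollary}

\begin{proof}
For $\e\le M$ the first bound is \eqref{e:apriori}. It extends to $\e>M$ because $\theta_T\le M$, and it implies the second. For the last statement, write $\Mass^q(T)=q\int_0^M\e^{q-1}\Haus(\{\theta_T>\e\})\,d\e$.
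\end{proof}

\begin{remark}[Sharpness and interior regularity]\label{r:sharp}
Let $\mu^-$ be a Dirac mass, let $\mu^+$ be the uniform probability on a grid of $k^d$ points in the unit cube, and let $\e=k^{-d}$. Around each grid point other than the source, a flux $\e$ crosses all spheres of radius less than a constant times $1/k$. So $\int\min\{\theta_T,\e\}\,d\Haus\ge k^{d-1}\e/C=\e^{1/d}/C$, and the exponent $1/d$ cannot be improved.

If $|\partial T|(B(x,2r))=0$, dividing \eqref{e:apriori} by $\e$ and letting $\e\to0$ gives $\Haus(\{\theta_T>0\}\cap B(x,r))\le Cr$. Hence for some $s\in(r/2,r)$ the optimal path $T\res B(x,s)$ has at most $C$ boundary points. By Lemma \ref{l:forest} it is a forest current. After merging consecutive edges it has at most $C$ edges, which are straight by optimality. This is a uniform version, valid for all $\alpha$, of the interior regularity in \cite{Xia2} and \cite[Theorem 8.14]{BCM}.
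\end{remark}

\subsection{Cutting and gluing}

\begin{lemma}[Cutting near the endpoints]\label{l:cut}
Let $T$ be optimal, with good decomposition $P$ and $\Mass(\partial T)\le M$. Let $\eta\in(0,1)$, and consider a grid of half-open cubes $Q$ with diameter $r$ and centers $c_Q$. Put
\[
\kappa:=P\big(|\gamma^+-\gamma^-|\le5r\big)+CM\eta^{1/d}.
\]
Then $T=T'+T''+T'''$, where the three terms are subcurrents of $T$ and:
\begin{itemize}
\item[(i)] $\partial T'=\sum_Q(\nu_Q^+-\nu_Q^-)$, where each $\nu_Q^\pm\ge0$ is supported on at most $C/\eta$ points of $B(c_Q,2r)$, and $\sum_Q|\partial_\pm T(Q)-\Mass(\nu_Q^\pm)|\le\kappa$ for each sign;
\item[(ii)] $\theta_{T''}\le\kappa$;
\item[(iii)] $\Mass(T''')\le CMr$ and $r\sum_{Q,\pm}\Mass(\nu_Q^\pm)^\alpha\le C\,\MM(T''')$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the finitely many cubes with $|\partial T|(Q)>0$ matter. Let $m_Q:=|\partial T|(B(c_Q,4r))$, so that $\sum_Qm_Q\le CM$. By Theorem \ref{t:apriori} and \eqref{e:coarea}, there is a set of radii $s\in(r,2r)$ of positive measure for which
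\begin{equation}\label{e:sphere}
\sum_{y\in\partial B(c_Q,s)}\min\{\theta_T(y),\eta m_Q\}\le C\eta^{1/d}m_Q.
\end{equation}
By Fubini's theorem, for a.e.\ $s$ and $P$-a.e.\ $\gamma$ we have $\gamma\cap\partial B(c_Q,s)\subset\{\theta_T>0\}$. Fix a radius with both properties and call $B_Q$ the corresponding ball. By \eqref{e:sphere}, the set
\[
V_Q:=\partial B_Q\cap\{\theta_T\ge\eta m_Q\}
\]
has at most $C/\eta$ points, and the arcs that meet $\partial B_Q\setminus V_Q$ have $P$-measure at most $C\eta^{1/d}m_Q$.

Discard these arcs, for every $Q$, together with the arcs such that $|\gamma^+-\gamma^-|\le5r$. The discarded family has measure at most $\kappa$. Its superposition $T''$ satisfies (ii) by \eqref{e:sub}.

If a remaining arc starts in $Q$ and ends in $Q'$, the closures of $B_Q$ and $B_{Q'}$ are disjoint. Cut the arc at its first point on $\partial B_Q$, which lies in $V_Q$, and at its last point on $\partial B_{Q'}$, which lies in $V_{Q'}$. Let $T'$ be the superposition of the middle pieces. Let $\nu_Q^-$ be the distribution of the first cut points of the arcs starting in $Q$, and $\nu_Q^+$ that of the second cut points of the arcs ending in $Q$. Then (i) holds.

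Let $T_Q^-$ be the superposition of the initial pieces starting in $Q$, and $T_Q^+$ that of the final pieces ending in $Q$. Set $T''':=\sum_{Q,\pm}T_Q^\pm$. The current $T_Q^\pm$ is supported in $B(c_Q,2r)$ and has multiplicity at most $\min\{\theta_T,m_Q\}$. Theorem \ref{t:apriori} with $\e=m_Q$ gives $\Mass(T_Q^\pm)\le Crm_Q$, and so $\Mass(T''')\le CMr$.

Finally, $T_Q^\pm$ carries the net flux $\Mass(\nu_Q^\pm)$ across $\partial B(c_Q,s)$ for $r/2<s<r$. By \eqref{e:slice}, \eqref{e:coarea} and the subadditivity of $t\mapsto t^\alpha$,
\[
\MM(T_Q^\pm)\ge\tfrac r2\,\Mass(\nu_Q^\pm)^\alpha.
\]
Since $T_Q^\pm\le T'''$ and the balls $B(c_Q,2r)$ have bounded overlap, summing over $Q$ proves (iii).
\end{proof}

\begin{lemma}[Gluing]\label{l:glue}
Let $T$ be optimal, let $T'\le T$ and $U$ be rectifiable traffic paths, and let $E$ be a Borel set with $\Haus(E)<\infty$. Then
\[
\MM(T\res E)\le\MM(U)+\MM\big((T-T')\res E\big)+\Haus(E)\,\Mass(\partial T'-\partial U)^\alpha.
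\]
\end{lemma}

\begin{proof}
By Theorem \ref{t:smirnov}, $Y:=T'-U$ splits as $Y_c+Y_a$, where $Y_c=\lambda Y$ is a cycle, $0\le\lambda\le1$, and $\theta_{Y_a}\le\Mass(\partial Y)$. The competitor $T-Y_c$ can be written in two ways:
\[
T-Y_c=(T-\lambda T')+\lambda U=(T-T')+U+Y_a.
\]
We use the first expression outside $E$, noting that $T-\lambda T'\le T$, and the second one on $E$. This gives
\[
\MM(T)\le\MM(T-Y_c)\le\MM(T\res E^c)+\MM(U)+\MM((T-T')\res E)+\Haus(E)\Mass(\partial Y)^\alpha.
\]
It remains to subtract the finite quantity $\MM(T\res E^c)$.
\end{proof}

\subsection{Rounding a cycle}
For $s\ge0$ with fractional part $\tau$, define
\[
G(s):=s^\alpha-(1-\tau)\tau^\alpha-\tau(1-\tau)^\alpha.
\]
This is the expected decrease of $s^\alpha$ when we subtract from $s$ the random integer in $\{\lfloor s\rfloor,\lceil s\rceil\}$ with mean $s$. By concavity, $(1-\tau)\tau^\alpha+\tau(1-\tau)^\alpha\le(2\tau(1-\tau))^\alpha\le2^{-\alpha}$. Hence
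\begin{equation}\label{e:G}
G(s)=s\big(s^\alpha-(1-s)^\alpha\big)\ \text{ on }[0,1],\qquad s^\alpha-2^{-\alpha}\le G(s)\le s^\alpha\ \text{ on }[1,\infty).
\end{equation}
The function $G$ is continuous, negative on $(0,\frac12)$, positive on $(\frac12,\infty)$, and $|G(s)|\le s$.

\begin{lemma}[Rounding]\label{l:round}
For every rectifiable cycle $Z$,
\[
\inf_Y\int\big(\theta_{Z-Y}^\alpha-\theta_Z^\alpha\big)\,d\Haus\le-\int G(\theta_Z)\,d\Haus,
\]
where $Y$ ranges over the rectifiable cycles with integer multiplicity.
\end{lemma}

\begin{proof}
Let $\eta>0$. Since $Z$ is rectifiable, there is a finite sum $Z_1=\sum c_iI_{\gamma_i}$, with disjoint $C^1$ arcs and $c_i>0$, such that $\Mass(Z-Z_1)\le\eta$. The finite atomic measure $\partial Z_1=\partial(Z_1-Z)$ takes values at most $\eta$ on $1$-Lipschitz functions. By Kantorovich duality there are finitely many segments $\beta_k$ and numbers $c_k'>0$ such that
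\[
\partial\Big(Z_1+\sum c_k'I_{\beta_k}\Big)=0,\qquad\sum c_k'\,\Haus(\beta_k)\le\eta.
\]
So $(c_i,c_k')$ is a circulation on the abstract directed graph with edges $\gamma_i,\beta_k$. The polytope of circulations lying between the floors and the ceilings of these numbers has integer vertices \cite[Chapter 19]{Sch}. Hence $(c_i,c_k')$ is the mean of a random integer circulation $(y_i,y_k')$ in this polytope.

Put $Y_1:=\sum y_iI_{\gamma_i}$, $Y_2:=\sum y_k'I_{\beta_k}$ and $Y:=Y_1+Y_2$. Then $Y$ is a cycle with integer multiplicity. Moreover $\MM(Y_2)\le\Mass(Y_2)$, and the set $\{\theta_{Y_1}>0\}$ has length at most $\Mass(Y_1)$. On this set we replace $Z$ by $Z_1$ and use H\"older's inequality:
\[
\int\big(\theta_{Z-Y}^\alpha-\theta_Z^\alpha\big)\,d\Haus\le\int\big(\theta_{Z_1-Y_1}^\alpha-\theta_{Z_1}^\alpha\big)\,d\Haus+2\eta^\alpha\Mass(Y_1)^{1-\alpha}+\Mass(Y_2).
\]
The expectation of the right-hand side is at most
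\[
-\int G(\theta_{Z_1})\,d\Haus+2\eta^\alpha\Mass(Z_1)^{1-\alpha}+\eta.
\]
As $\eta\to0$ we have $\theta_{Z_1}\to\theta_Z$ in $L^1(\Haus)$. Since $G$ is continuous and $|G(s)|\le s$, the last expression tends to $-\int G(\theta_Z)\,d\Haus$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We fix $M\ge\sup_n\Mass(\mu_n^-+\mu_n^+)$, take $\Lambda$ from Corollary \ref{c:global}, and write
\[
\theta_n:=\theta_{T_n},\qquad L_\delta:=\Lambda\delta^{1/d-1},\qquad W:=W^\alpha(\mu^+-\mu^-).
\]

\step{1}{Compactness and rectifiability}
By Corollary \ref{c:global}, $\Mass^q(T_n)$ is bounded for every $q\in(1-1/d,1]$. In particular $(T_n)$ is bounded in mass. Let $T$ be the weak-$*$ limit of a subsequence, which we do not relabel. Then $\partial T=\mu^+-\mu^-$. By Theorem \ref{t:lsc}, $\Flat(T_n-T)\to0$, the current $T$ is rectifiable, and
\begin{equation}\label{e:qmass}
\Mass^q(T)<\infty\quad\text{for every }q\in(1-1/d,1).
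\end{equation}

\step{2}{An almost optimal part of $T_n$ with few boundary points}
Fix $0<\e<\delta$. By Lemma \ref{l:forest} and dominated convergence, there are forest currents $F_n\le T_n$ with
\[
\Mass(T_n-F_n)+\MM(T_n-F_n)\le1/n,\qquad N_\e(\partial F_n)\le M/\e.
\]
Apply Lemma \ref{l:arcs} to $F_n$, keep only the arcs with $a_i\ge\delta$, and set $A_n:=\sum a_iI_{\gamma_i}\le F_n$. These arcs lie in $\{\theta_n\ge\delta\}$, so their union $\Sigma_n$ has length at most $L_\delta$. The multiplicity of $F_n-A_n$ is at most $\e$ on $\Sigma_n$, and at most $\min\{\theta_n,2\delta\}$ everywhere. By \eqref{e:global},
\begin{equation}\label{e:close}
\Mass(T_n-A_n)\le\Lambda(2\delta)^{1/d}+1/n.
\end{equation}
Estimating separately on $\Sigma_n$ and on its complement, we also find
\[
\MM(A_n)+\MM(T_n-A_n)\le\MM(T_n)+\MM((T_n-A_n)\res\Sigma_n)\le\MM(T_n)+L_\delta\e^\alpha+1/n.
\]
By optimality, $\MM(T_n)\le\MM(T_n-A_n)+W^\alpha(\partial A_n)$. All terms are finite, so
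\begin{equation}\label{e:almost}
\MM(A_n)\le W^\alpha(\partial A_n)+L_\delta\e^\alpha+1/n.
\end{equation}

\step{3}{Relative optimality, and case \textup{(c)}}
The current $A_n$ consists of at most $4M/\e$ arcs, with multiplicities at most $M$. Along a further subsequence, the number of arcs is constant, their multiplicities and endpoints converge, and $A_n\to A$ in flat norm. Each term of $\partial A_n-\partial A$ has the form
\[
a_n(\delta_{y_n}-\delta_{x_n})-a(\delta_y-\delta_x)=a_n(\delta_{y_n}-\delta_y)-a_n(\delta_{x_n}-\delta_x)+(a_n-a)(\delta_y-\delta_x),
\]
and is filled by three segments whose $\alpha$-masses tend to zero. Thus $W^\alpha(\partial A_n)\to W^\alpha(\partial A)<\infty$. From \eqref{e:close}, \eqref{e:almost} and lower semicontinuity we get
\[
\Mass(T-A)\le\Lambda(2\delta)^{1/d},\qquad\MM(A)\le W^\alpha(\partial A)+L_\delta\e^\alpha.
\]
Take $\delta=2^{-k}$, and then $\e$ so small that $L_\delta\e^\alpha\le1/k$. Call $A^k$ the resulting current. Since $\sum_k\Mass(T-A^k)<\infty$, we have $\xi_{A^k}\to\xi_T$ $\Haus$-a.e. For every cycle $Z$ with finite $\alpha$-mass,
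\[
\int\big(\theta_{A^k+Z}^\alpha-\theta_{A^k}^\alpha\big)\,d\Haus=\MM(A^k+Z)-\MM(A^k)\ge-1/k.
\]
The integrands are dominated by $\theta_Z^\alpha$, so \eqref{e:relopt} follows as $k\to\infty$.

If $W=\infty$, then \eqref{e:concl} is trivial. From now on we assume $W<\infty$ and fix $S\in\OTP(\mu^-,\mu^+)$. If $\MM(T)<\infty$, we may take $Z=S-T$ in \eqref{e:relopt}, which gives $\MM(T)\le W$. This proves case (c).

\step{4}{Case \textup{(a)}: connecting $T_n$ to $S$}
Assume that $\mu^-$ and $\mu^+$ are mutually singular. Any limit points $\lambda^\pm$ of $\partial_\pm T_n$ along a common subsequence satisfy $0\le\lambda^\pm\le\mu^\pm$ and $\lambda^+-\lambda^-=\mu^+-\mu^-$. Hence $\partial_\pm T_n\wstar\mu^\pm=\partial_\pm S$.

Fix $\eta\in(0,1)$ and disjoint compact sets $K^\pm$ with $\mu^\pm(X\setminus K^\pm)<\eta$. Take $r>0$ with $7r<\operatorname{dist}(K^-,K^+)$, and a grid of cubes of diameter $r$ whose faces are $\mu^\pm$-negligible. For large $n$, the measure $\partial_\pm T_n$ gives mass less than $\eta$ to the complement of the open $r$-neighborhood of $K^\pm$. So, in good decompositions of $T_n$ and of $S$, the arcs with $|\gamma^+-\gamma^-|\le5r$ have measure at most $2\eta$. Lemma \ref{l:cut} then gives
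\[
T_n=T_n'+T_n''+T_n''',\qquad S=S'+S''+S''',
\]
with measures $\nu_{n,Q}^\pm$ and $\nu_Q^\pm$ respectively, and in both cases with
\[
\kappa\le\kappa_\eta:=2\eta+CM\eta^{1/d}.
\]

Let $t_Q^\pm:=\min\{\Mass(\nu_{n,Q}^\pm),\Mass(\nu_Q^\pm)\}$. Let $\tilde\nu_{n,Q}^\pm$ and $\tilde\nu_Q^\pm$ be the multiples of $\nu_{n,Q}^\pm$ and $\nu_Q^\pm$ with mass $t_Q^\pm$. Joining their atoms to $c_Q$ by segments, we obtain a current $D_n$ with
\[
\partial D_n=\sum_{Q,\pm}\pm\big(\tilde\nu_{n,Q}^\pm-\tilde\nu_Q^\pm\big),\qquad
\MM(D_n)\le\frac{Cr}{\eta}\sum_{Q,\pm}(t_Q^\pm)^\alpha\le\frac C\eta\,\MM(S'''),
\]
where the last inequality is Lemma \ref{l:cut}(iii) for $S$. Set $U_n:=S'+D_n$. Since $\partial_\pm T_n(Q)\to\mu^\pm(Q)$, Lemma \ref{l:cut}(i) shows that, for large $n$,
\[
\Mass(\partial T_n'-\partial U_n)\le\sum_{Q,\pm}\big|\Mass(\nu_{n,Q}^\pm)-\Mass(\nu_Q^\pm)\big|\le5\kappa_\eta.
\]

\step{5}{Case \textup{(a)}: energy estimate and conclusion}
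Fix $\delta>0$ and let $E_n:=\{\theta_n>\delta\}$, so that $\Haus(E_n)\le L_\delta$. By Lemma \ref{l:cut}(ii),(iii) and H\"older's inequality,
\[
\MM((T_n-T_n')\res E_n)\le L_\delta\kappa_\eta^\alpha+L_\delta^{1-\alpha}(CMr)^\alpha.
\]
Since $\MM(S')\le W$, Lemma \ref{l:glue} with $U=U_n$ gives
\[
\limsup_{n\to\infty}\MM(T_n\res E_n)\le W+\frac C\eta\MM(S''')+L_\delta^{1-\alpha}(CMr)^\alpha+CL_\delta\kappa_\eta^\alpha.
\]
We have $S'''\le S$ and $\Mass(S''')\le CMr$, so $\MM(S''')\to0$ as $r\to0$ by dominated convergence. Letting first $r\to0$ and then $\eta\to0$, we obtain
\[
\limsup_{n\to\infty}\MM\big(T_n\res\{\theta_n>\delta\}\big)\le W\quad\text{for every }\delta>0.
\]
Choose $n_k\to\infty$ such that the currents $T_{n_k}\res\{\theta_{n_k}>1/k\}$ have $\alpha$-mass at most $W+1/k$. By \eqref{e:global} they differ from $T_{n_k}$ by at most $\Lambda k^{-1/d}$ in mass, so they converge to $T$ in flat norm. Theorem \ref{t:lsc}(ii) gives $\MM(T)\le W$, and case (a) is proved.

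\step{6}{Case \textup{(b)}: testing with rounded cycles}
Consider the rectifiable cycle $Z:=T-S$. Let $\e>0$ and let $Y$ be a rectifiable cycle with integer multiplicity, so that $\MM(Y)\le\Mass(Y)<\infty$. By \eqref{e:relopt} and pointwise subadditivity,
\[
0\le\int\big(\theta_{T-\e Y}^\alpha-\theta_T^\alpha\big)\,d\Haus\le\int\big(\theta_{Z-\e Y}^\alpha-\theta_Z^\alpha\big)\,d\Haus+2W.
\]
Applying Lemma \ref{l:round} to $Z/\e$, we deduce that
\begin{equation}\label{e:rounded}
\int G(\theta_Z/\e)\,d\Haus\le2W\e^{-\alpha}\quad\text{for every }\e>0.
\end{equation}

\step{7}{Case \textup{(b)}: averaging and conclusion}
The integrand in \eqref{e:rounded} is negative where $0<\theta_Z<\e/2$. We remove this negative part by averaging in $\e$. For $q\in(\alpha,1)$ and $t\ge0$ set
\[
J(t):=\int_t^\infty G(s)s^{-q-1}\,ds.
\]
By \eqref{e:G} the integral converges absolutely, and
\[
J(0)\ge\frac1{1+\alpha-q}-\frac1{1-q}+\frac1{q-\alpha}-\frac{2^{-\alpha}}q.
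\]
At $q=(1+\alpha)/2$ the right-hand side equals $(1-2^{-\alpha})/q>0$. The assumption $\alpha\ge1-2/d$ says that $(1+\alpha)/2\ge1-1/d$. So we can fix $q<1$ with $q>\max\{\alpha,1-1/d\}$ and $J(0)>0$. In view of the sign of $G$, the function $J$ increases on $[0,\frac12]$ and is positive on $[\frac12,\infty)$. Hence $J>0$ everywhere. Moreover, by \eqref{e:G},
\[
(q-\alpha)\,t^{q-\alpha}J(t)\to1\quad\text{as }t\to\infty.
\]

By \eqref{e:qmass} and Corollary \ref{c:global} applied to $S$, we have $\Mass^q(Z)<\infty$. We may therefore multiply \eqref{e:rounded} by $\e^{q-1}$, integrate over $\e\in(0,\delta)$ and use Fubini's theorem. With the substitution $s=\theta_Z/\e$, the result is
\[
\int\theta_Z^\alpha\,(q-\alpha)\Big(\frac{\theta_Z}\delta\Big)^{q-\alpha}J\Big(\frac{\theta_Z}\delta\Big)\,d\Haus\le2W.
\]
The integrand is non-negative and tends to $\theta_Z^\alpha$ as $\delta\to0$. Fatou's lemma gives $\MM(Z)\le2W$. Thus $\MM(T)<\infty$, and case (c) applies. This completes the proof of Theorem \ref{t:main}. \qed

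\begin{remark}[A counterexample for $H$-masses]\label{r:H}
Let $d\ge4$, and consider the energy $\Mass_H(T):=\int H(\theta_T)\,d\Haus$ on rectifiable traffic paths, where
\[
H(t):=\sum_{j\ge1}2^{-j}\min\{1,|t|/\e_j\}
\]
and the sequence $\e_j\downarrow0$ is chosen below. The function $H$ is even and continuous, vanishes at $0$, and is concave and non-decreasing on $[0,\infty)$. So it belongs to the class covered by \cite{CDM}. Let $\beta_1$ be the segment from $0$ to $e_1$, and $\beta_2$ the segment from $e_1+e_2/2$ to $e_2/2$. The path $T:=I_{\beta_1}+I_{\beta_2}$ does not minimize $\Mass_H$, because the two short sides of the rectangle cost half as much. We construct minimizers $T_n\wstar T$ with $\partial_\pm T_n\wstar\partial_\pm T$.

Fix any decreasing positive $\e_1,\dots,\e_4$. Given $\e_1,\dots,\e_{n-1}$ with $n\ge5$, put $a:=2^{1-n}$ and $b:=\sum_{j<n}2^{-j}/\e_j$. Whatever the later choices are,
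\[
H(t)\le a+bt\ \text{ for }t\ge0,\qquad H(t)\ge a\ \text{ for }t\ge\e_n.
\]
Take $N$ orthogonal translates of each $\beta_i$, within distance $1/n$ of it, such that all $2N$ segments have mutual distances greater than $s:=c\,n^{-1}N^{-1/(d-1)}\le1$, where $c=c(d)>0$. Since $d\ge4$, we can choose $N$ so large that $as^2/5\ge2b/N$. Then choose an integer $k\ge5/s^2$, and $\e_n<\e_{n-1}/4$ with $1/N\in\e_n\Z$ and $Nk\e_n\le1/n$.

On each segment, place a source of mass $1/N+k\e_n$ at the first point, sinks of mass $\e_n$ at distances $1/k,2/k,\dots,1$ from it, and a further sink of mass $1/N$ at the last point. Let $T_n$ be the resulting flow along the segments. It has the required limits, and each segment costs at most $a+2b/N$.

To see that $T_n$ is a minimizer, take a competitor $S$. We may assume that it is acyclic, with good decomposition $P$. The matrix $P(\gamma^-=x,\gamma^+=y)$ has row and column sums in $\e_n\Z$. As in Lemma \ref{l:round}, it is the mean of a random matrix with the same sums and with entries in $\e_n\Z$. To each entry attach one arc drawn from $P$ conditioned on its endpoints. The resulting random current has boundary $\partial S$, no cancellations, and mean multiplicity $\theta_S$. By Jensen's inequality some realization costs no more than $S$. So we may assume that $S$ is carried by a finite union $\Sigma$ of arcs from sources to sinks, and that $\theta_S\ge\e_n$ on $\Sigma$.

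Let $O$ be the closed $s/2$-neighborhood of one of the segments. These neighborhoods are disjoint, so it suffices to show that $S$ costs at least as much as $T_n$ in $O$. Consider the components of $\Sigma\cap O$ that contain a source or a sink. If one of them misses $\partial O$, it is a union of whole arcs. It then contains the source and, by mass balance, all the sinks in $O$. Projecting it onto the segment proves the claim.

Otherwise each of these components, say $m$ in number, reaches a point $z\in\partial O$. Let $x,y$ be the extreme sources or sinks of such a component along the segment, and let $l:=|x-y|\le1$. The length of the component is at least
\[
\tfrac12\big(l+|z-x|+|z-y|\big)\ge\tfrac12\big(l+\sqrt{l^2+s^2}\big)\ge l+s^2/5.
\]
The intervals $[x,y]$ cover $k+1$ equally spaced points, so their lengths add up to at least $1-(m-1)/k$. Hence $\Haus(\Sigma\cap O)\ge1+s^2/5$, and the cost of $S$ in $O$ is at least $a(1+s^2/5)\ge a+2b/N$.
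\end{remark}

\end{document}
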